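\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\perpp}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\Iloc}{I_{\mathrm{local}(G)}}
\newcommand{\Iglo}{I_{\mathrm{global}(G)}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\nd}{nd}

\title{The Distinguished Component of a Bayesian Network\\ by One Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Garcia, Stillman and Sturmfels showed that the local and global Markov
ideals of a Bayesian network both saturate to the prime ideal of the
model. We prove their theorem by substituting a polynomial form of the
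chain rule into an equation of the model. The argument also bounds the
exponent needed in the saturation.
\end{abstract}

\section{Introduction}

A Bayesian network $G$ on discrete random variables determines three
ideals. Two of them, $\Iloc$ and $\Iglo$, are generated by quadrics which
express conditional independence. The third is the prime ideal $P_G$ of
the distributions that factor along $G$. The main general theorem of
Garcia, Stillman and Sturmfels \cite[Theorem 8]{GSS} says that the first
two become equal to the third after saturation by a product $\bp$ of
marginals, so that $P_G$ is a primary component of both. This is the
theorem proved here. It underlies the computer classification of small
networks in \cite{GSS}, which we do not revisit.

The original proof removes one sink at a time. It relies on the primality
of ideals of $2\times 2$-minors, and it carries saturations back and forth
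along a partial factorization map. Duarte and G\"orgen
\cite[\S 4.2]{DG} treat the larger class of staged trees, where they show
that the parametrization induces an isomorphism of localized rings.
Duarte and Solus \cite{DS} pass from staged trees back to networks and
allow interventions. Boege and Solus \cite{BS} obtain theorems of this
type by transporting ideals along a birational isomorphism of ambient
spaces.

Our proof needs no induction over networks, no theory of determinantal
ideals, and no isomorphism between localizations. We observe that the
table of unknowns, multiplied by $\bp$, is congruent modulo $\Iloc$ to an
explicit table of polynomials which factors along $G$. A form $f\in P_G$
vanishes on the second table, and therefore
\[ \bp^{\deg f}\cdot f \,\in\, \Iloc . \]
This explicit exponent appears to be new.

Section 2 fixes the notation. Section 3 proves the classical fact that a
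factorizing table satisfies the Markov statements. That fact is taken as
known in \cite{GSS}, and it is included here to make the paper
self-contained. The proof of the theorem is in Section 4. In Section 5 the
same computation is used to locate all the other associated primes.

Several ingredients are borrowed. The chain rule is the standard route
from the local Markov property to factorization \cite[\S 3.2.2]{L}.
Ratios of marginals are used to recover the parameters in \cite{GSS} and
\cite{DG}, and a remark following \cite[Theorem 8]{GSS} points out that
one denominator for each state of the parents is enough. That a one-sided
inverse of a parametrization suffices for a saturation formula was noted
by Boege, Kubjas, Misra and Solus \cite[Lemma 4.8]{BKMS} in their work on
Gaussian models. What we add is that, once the denominators in the chain
rule are cleared, a single substitution finishes the proof.

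\section{Marginals, Minors and Markov Ideals}

Fix positive integers $d_1,\ldots,d_n$, put
$D=[d_1]\times\cdots\times[d_n]$, and let $\rr[D]$ be the polynomial ring
in unknowns $p_u$, $u\in D$. For $S\subseteq[n]$ we write
$u_S=(u_i)_{i\in S}$ and define the \emph{marginal}
\[ p_S(u) \quad=\quad \sum_{v\in D,\ v_S=u_S} p_v . \]
The marginals for $S=\{j,\ldots,n\}$ and $S=\{j+1,\ldots,n\}$ are denoted
$p_{\geq j}(u)$ and $p_{>j}(u)$. Thus $p_{\geq 1}(u)=p_u$, and
$p:=p_{>n}(u)$ is the sum of all unknowns. We set
\[ \bp \quad=\quad \prod_{j=1}^n \ \prod_{u_{j+1},\ldots,u_n} p_{>j}(u). \]

Let $A,B,C\subseteq[n]$ be disjoint. For each value of $u_C$, arrange the
marginals $p_{A\cup B\cup C}(u)$ in a matrix with rows indexed by $u_A$
and columns indexed by $u_B$. The \emph{quadrics of the statement}
$A\perpp B\mid C$ are the $2\times2$-minors of these matrices.

Let $G$ be a directed graph on $[n]$ in which $i>j$ for each edge
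$i\to j$. Every acyclic graph can be labeled in this way. We write
$\pa(j)$ for the set of parents of $j$, and $\nd(j)$ for the set of nodes
other than $j$ which are neither parents nor descendants of $j$. The ideal
$\Iloc$ is generated by the quadrics of the $n$ statements
$j\perpp\nd(j)\mid\pa(j)$.

A \emph{chain} is a path with distinct nodes in the underlying undirected
graph. An interior node is a \emph{collider} if both of its edges in the
chain point to it. The chain is \emph{blocked} by $C$ if some interior
non-collider lies in $C$, or if some collider lies outside $C$ and has no
descendant in $C$. The ideal $\Iglo$ is generated by the quadrics of all
statements $A\perpp B\mid C$ for which $C$ blocks every chain between $A$
and $B$.

\section{The Factorization Map}

Introduce parameters $q_j(u)$ which depend only on $j$, $u_j$ and
$u_{\pa(j)}$, subject only to the relations $\sum_{u_j} q_j(u)=1$. They
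are non-zero elements of a polynomial ring $\rr[E]$, whose variables are
the parameters with $u_j>1$. The \emph{factorization map} is
\[ \Phi:\rr[D]\to\rr[E],\qquad p_u\,\mapsto\, q_1(u)\,q_2(u)\cdots q_n(u). \]
The \emph{distinguished component} $P_G$ is the ideal generated by the
homogeneous polynomials in $\ker(\Phi)$. These are the forms which vanish
on all distributions that factor along $G$, since the positive parameter
values fill a non-empty open set. The ideal $P_G$ is prime, because it is
the kernel of the map $p_u\mapsto t\,\Phi(p_u)$ into the domain
$\rr[E][t]$.

In \cite[Theorem 8]{GSS} the symbol $\ker(\Phi)$ stands for this
homogeneous ideal. The full kernel also contains $p-1$, and it is treated
in (\ref{affine}) below.

\begin{lemma}\label{marginal}
If $W\subseteq[n]$ contains the parents of each of its elements, then
$\Phi(p_W(u))=\prod_{j\in W}q_j(u)$. In particular, $\Phi(p)=1$ and
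$\Phi(\bp)\neq0$.
\end{lemma}

\begin{proof}
Sum $q_1(u)\cdots q_n(u)$ over the indices $u_j$ with $j\notin W$, in
increasing order of $j$. The children of such a node $j$ are smaller than
$j$ and lie outside $W$. So, when its turn comes, $u_j$ occurs only in the
factor $q_j(u)$, which sums to $1$. For the last assertion take
$W=\{j+1,\ldots,n\}$.
\end{proof}

The next lemma goes back to Verma and Pearl \cite{VP} and to Lauritzen,
Dawid, Larsen and Leimer \cite{LDLL}. We restrict to ancestors as in
\cite{LDLL}, and we delete the edges leaving $C$ as in Darwiche's book
\cite[Chapter 4]{Dar}.

\begin{lemma}\label{sound}
We have $\,\Iloc\subseteq\Iglo\subseteq P_G$.
\end{lemma}

\begin{proof}
Consider a chain from $j$ to $\nd(j)$. If its first edge points to $j$,
then its second node is an interior non-collider in $\pa(j)$. Otherwise,
as the chain does not end in a descendant of $j$, it has a first collider.
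This collider is a descendant of $j$, so neither it nor any of its
descendants is in $\pa(j)$. In both cases $\pa(j)$ blocks the chain. This
gives the first inclusion.

Now suppose that $C$ blocks all chains between $A$ and $B$. Let $W$
consist of $A\cup B\cup C$ and its ancestors. Let $H$ be the subgraph of
$G$ induced on $W$, with all edges that start in $C$ deleted. We claim
that no chain in $H$ joins $A$ to $B$. Otherwise, take one with the fewest
colliders. Each interior non-collider starts an edge of $H$, so it is not
in $C$. Hence the chain has a collider $b\notin C$ with no descendant in
$C$. As $b\in W$, a directed path $\delta$ in $H$, possibly of length
zero, leads from $b$ to $A\cup B$, say to $A$. Follow the chain from its
end in $B$ until it first meets $\delta$, which happens at $b$ or earlier,
and then follow $\delta$. No node of $\delta$ is a collider on this new
chain, so it has fewer colliders. This contradiction proves the claim.

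Thus $W$ is a disjoint union of sets $U\supseteq A$ and $V\supseteq B$
with no edge of $H$ between them. Lemma \ref{marginal} gives
\[ \Phi(p_W(u)) \quad=\quad \prod_{j\in U}q_j(u)\cdot\prod_{j\in V}q_j(u), \]
where the first product depends only on $u_{U\cup C}$ and the second only
on $u_{V\cup C}$. Sum over the indices $u_i$ with
$i\in W\setminus(A\cup B\cup C)$. None of them occurs in both products, so
$\Phi(p_{A\cup B\cup C}(u))$ has the form
$\alpha(u_A,u_C)\,\beta(u_B,u_C)$. Hence $\Phi$ sends the quadrics of
$A\perpp B\mid C$ to zero.
\end{proof}

\section{The Saturation Formula}

The following is \cite[Theorem 8]{GSS}, together with a bound on the
exponent.

\begin{thm}\label{main}
If $f\in P_G$ is homogeneous of degree $e$, then $\bp^e f\in\Iloc$.
Consequently
\begin{equation}\label{sat}
(\Iloc:\bp^\infty)\quad=\quad(\Iglo:\bp^\infty)\quad=\quad P_G ,
\end{equation}
and $P_G$ is a minimal primary component of $\Iloc$ and of $\Iglo$.
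\end{thm}

\begin{proof}
We write $\equiv$ for congruence modulo $\Iloc$. For a node $j$ and a
state $w$ of its parents, let $M_{j,w}$ be the matrix of all marginals
$p_{\geq j}(u)$ with $u_{\pa(j)}=w$. Its rows are indexed by $u_j$ and its
columns by $(u_{j+1},\ldots,u_n)$, so its column sums are the forms
$p_{>j}(u)$. Select one column in each of these matrices. Given $u\in D$,
take the selected column for $w=u_{\pa(j)}$, and let $a_j(u)$ be its entry
in row $u_j$ and $s_j(u)$ its sum.

No node larger than $j$ is a descendant of $j$. Hence the columns of
$M_{j,w}$ are sums of columns of the matrix of
$j\perpp\nd(j)\mid\pa(j)$ at $w$. By bilinearity, the $2\times2$-minors of
$M_{j,w}$ lie in $\Iloc$, even after we append the row of column sums. In
particular,
\begin{equation}\label{step}
s_j(u)\,p_{\geq j}(u)\quad\equiv\quad a_j(u)\,p_{>j}(u).
\end{equation}
Applying (\ref{step}) for $j=1,2,\ldots,n$ in turn gives the chain rule
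\begin{equation}\label{chain}
s_1(u)\cdots s_n(u)\cdot p_u\quad\equiv\quad a_1(u)\cdots a_n(u)\cdot p .
\end{equation}
Multiply (\ref{chain}) by the polynomial $\bp/(s_1(u)\cdots s_n(u))$. With
the abbreviation $c_j(u)=a_j(u)/s_j(u)$, the result reads
\begin{equation}\label{table}
\bp\cdot p_u\quad\equiv\quad \bp\,p\cdot c_1(u)\cdots c_n(u),
\end{equation}
and both sides are polynomials.

The rational function $c_j(u)$ depends only on $j$, $u_j$ and
$u_{\pa(j)}$, and $\sum_{u_j}c_j(u)=1$. We may therefore put
$q_j(u)=c_j(u)$ in the identity $\Phi(f)=0$. So $f$ vanishes on the table
$\bigl(c_1(u)\cdots c_n(u)\bigr)_{u\in D}$ and, being homogeneous, on
every multiple of it. Substituting (\ref{table}) into $f$, we find
\begin{equation}\label{subst}
\bp^e f \,\,=\,\, f\bigl((\bp\cdot p_u)_{u\in D}\bigr)
\,\,\equiv\,\, f\bigl((\bp\,p\cdot c_1(u)\cdots c_n(u))_{u\in D}\bigr)
\,\,=\,\,0 .
\end{equation}

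This is the first assertion. Since $P_G$ is prime and $\bp\notin P_G$, it
combines with Lemma \ref{sound} to give (\ref{sat}):
\[ P_G\,\subseteq\,(\Iloc:\bp^\infty)\,\subseteq\,(\Iglo:\bp^\infty)
\,\subseteq\,(P_G:\bp^\infty)\,=\,P_G . \]
Finally, let $I$ be either Markov ideal. A prime between $I$ and $P_G$
does not contain $\bp$, so it contains $(I:\bp^\infty)=P_G$. Thus $P_G$ is
a minimal prime of $I$. Its primary component is the union of the ideals
$(I:h)$ with $h\notin P_G$. This union contains $(I:\bp^\infty)$ and lies
in $P_G$, so it equals $P_G$.
\end{proof}

The inhomogeneous version follows at once. Let $f\in\ker(\Phi)$ have
homogeneous parts $f_0,\ldots,f_e$. Modulo $p-1$ it agrees with the form
$\sum_k p^{e-k}f_k$, which lies in $P_G$ because $\Phi(p)=1$. Conversely,
the prime $\ker(\Phi)$ contains $I$ and $p-1$ but not $\bp$. Hence, for
either Markov ideal $I$,
\begin{equation}\label{affine}
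\bigl((I+\langle p-1\rangle):\bp^\infty\bigr)\quad=\quad\ker(\Phi).
\end{equation}

\begin{ex}\label{path}
Take the network $4\to3\to2\to1$ with binary variables, and select the
first column of every matrix. We write $+$ for an index that has been
summed out. The steps $j=1,2$ of (\ref{step}) give
\[ p_{+j11}\,p_{++k1}\cdot p_{ijkl}\quad\equiv\quad
   p_{ij11}\,p_{+jk1}\,p_{++kl}. \]
Consider the quadric $f=p_{1111}p_{2212}-p_{1112}p_{2211}$ of the global
statement $\{1,2\}\perpp4\mid3$. Multiply it by
$p_{+111}\,p_{+211}\,p_{++11}^2$ and apply the congruence to its four
unknowns. The two terms become equal, so this multiple of $f$ lies in
$\Iloc$. Some multiplier is needed: the table whose non-zero entries are
$p_{1111}=p_{2212}=1$ and $p_{2111}=p_{1212}=-1$ is a zero of $\Iloc$ at
which $f=1$. \qed
\end{ex}

\section{The Remaining Components}

The columns in the proof of Theorem \ref{main} were selected arbitrarily.
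This freedom restricts the other components, including the embedded ones.

\begin{cor}
Let $I$ be $\Iloc$ or $\Iglo$. Every associated prime of $I$ other than
$P_G$ contains all column sums of some matrix $M_{j,w}$ with $j<n$.
\end{cor}

\begin{proof}
Let $Q=(I:h)$ be an associated prime, and suppose that each $M_{j,w}$ with
$j<n$ has a column whose sum is not in $Q$. Select these columns, and let
$\bmm\notin Q$ be the product of their sums. The node $n$ has one matrix
with one column, so $p_{\geq n}(u)=p\,c_n(u)$. Applying (\ref{step}) only
for $j<n$ therefore yields (\ref{table}), and hence (\ref{subst}), with
$\bmm$ in place of $\bp$. It follows that
$P_G\subseteq(I:\bmm^\infty)\subseteq Q$. If $h$ were in $P_G$, then a
power of $\bmm$ would lie in $(I:h)=Q$. So $h\notin P_G$, and
$hQ\subseteq I\subseteq P_G$ forces $Q\subseteq P_G$. Thus $Q=P_G$.
\end{proof}

For the network in Example \ref{path}, each non-distinguished prime listed
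in \cite[\S 5]{GSS} contains the forms $p_{+jkl}$ for some fixed $j$ and
all $k,l$. These are the column sums of $M_{1,j}$.

\end{document}
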